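\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EX}[1]{\mathbb{E}\big[#1\big]}
\renewcommand{\Pr}[1]{\mathbb{P}\big[#1\big]}
\newcommand{\mm}[1]{\mathsf{MM}(#1)}
\newcommand{\Gt}{\widetilde G}

\begin{document}

\title{\Large Coresets for Maximum Matching from K\H{o}nig's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider {\em randomized composable coresets} for bipartite matching: the edges of an $n$-vertex graph are dealt at random to $k$ players, each player keeps a few of them, and the kept edges should contain a large matching. Kapralov, Maystre and Tardos~\cite{KMT} showed that keeping a matching skeleton, which has at most $n-1$ edges, gives a $1/2-o(1)$ approximation when $k=\omega(1)$ and the maximum matching has size $\omega(k\log n)$.

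We give a simpler proof, based on K\H{o}nig's theorem and linearity of expectation. It yields the ratio $k/(2k-1)>1/2$ for every $k$ and every bipartite graph. The proof applies to any matching skeleton, and also to a more elementary coreset: a maximum matching together with the forest left by a failed search for an augmenting path.
\end{abstract}

\section{Introduction}

A graph that is too large for one machine can be processed by splitting its edges among $k$ players, letting each player reduce its share to a small subgraph, and solving the problem on the union of these subgraphs. When the split is random, the subgraphs are called randomized composable coresets (see Section~\ref{sec:coresets}).

Assadi and Khanna~\cite{AK} showed that a maximum matching of each share is a constant-factor coreset for maximum matching. Assadi et al.~\cite{ABBMS} located its ratio between roughly $1/3$ and $1/2$. Kapralov, Maystre and Tardos~\cite{KMT} then reached $1/2-o(1)$ in bipartite graphs with $n-1$ edges per player, using the matching skeleton of Goel, Kapralov and Khanna~\cite{GKK}. Their theorem assumes that $k=\omega(1)$ and that the maximum matching has size $\omega(k\log n)$.

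We give a short proof of their theorem, in which the two assumptions and the error term do not arise.

\begin{theorem}\label{thm:intro}
For every $k\ge1$, bipartite maximum matching has a $\frac{k}{2k-1}$-approximate randomized composable coreset of size at most $n-1$. Any alternating forest is such a coreset, and so is any matching skeleton.
\end{theorem}

\subsection*{Intuition behind our proof}

The analysis in~\cite{KMT} rests on an idea that we keep. Each share has a canonical minimum vertex cover, and a new edge that avoids this cover would have to enter the coreset. If the cover is large, the player holds a large matching. If it is small, many edges of an optimal matching survive.

In~\cite{KMT} the cover is read off from a decomposition of the graph into blocks of increasing expansion. One then has to prove, by induction on the blocks, that the decomposition is unchanged when an edge outside the skeleton is deleted. The probabilistic part splits into cases by the size of the players' matchings, draws a random optimal edge, conditions on the rest of its share, and discards atypical shares by a Chernoff bound.

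We instead put all vertex sets in a fixed order and take the {\em first} one that is a cover. Suppose a coreset has the same first cover as the share. Then so does every graph between the two, so stability under deletion is immediate (Lemma~\ref{lem:between}). The textbook proof of K\H{o}nig's theorem already builds a forest with this property (Lemma~\ref{lem:forest}), so a coreset of size $n-1$ requires neither blocks nor fractional matchings. For skeletons the property follows from a count (Lemma~\ref{lem:skeleton}). The probabilistic part becomes one inequality about a fixed edge and a fixed player (Lemma~\ref{lem:main}), which we sum.

\subsection*{Previous results}

To our knowledge, the proof in~\cite{KMT} is the only earlier proof of their theorem. Other coresets achieve nearly $2/3$ with more edges~\cite{ABBMS}, or nearly $1/2$ when each edge is sent to several players~\cite{ABM}.

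Our tools are known from other settings. Breaking ties by a fixed order, and keeping a few constraints that determine the optimum, are standard in randomized linear programming~\cite{Cla,SW}. Lemma~\ref{lem:main} is a single-edge form of the argument behind the sampling lemma of G\"artner and Welzl~\cite{GW}. Adding the value of one player's solution to the surviving part of the optimum, in expectation, follows the analysis of distributed submodular maximization by Barbosa et al.~\cite{BENW}. Assadi~\cite{Ass} uses the edges missed by a minimum cover of a sample in a multi-pass streaming algorithm. The first cover itself is one of the two extreme minimum covers of Dulmage and Mendelsohn~\cite{DM}, and it coincides with the canonical cover of~\cite{KMT}. Our contribution is the observation that a coreset only needs to preserve this cover, and the proof that results.

\section{Randomized Composable Coresets}\label{sec:coresets}

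\begin{definition}
A {\bf random $k$-partition} $G_1,\dots,G_k$ of a graph $G$ is obtained by placing each edge in one of the $G_i$, chosen uniformly and independently of the other edges. Every $G_i$ has the same vertex set as $G$.
\end{definition}

\begin{definition}[\cite{MZ,AK}]
A rule that selects a subgraph $H_i\subseteq G_i$ from each share is a {\bf $\rho$-approximate randomized composable coreset} if, for every input $G$,
$$\EX{\mm{H_1\cup\dots\cup H_k}}\ge\rho\cdot\mm{G},$$
where $\mm{\cdot}$ is the size of a maximum matching. Its {\bf size} is the largest number of edges it selects from a share.
\end{definition}

\section{Preliminaries and Notation}

All graphs are bipartite with fixed sides $P$ and $Q$, and $n=|P|+|Q|$. We identify a graph $F$ with its edge set, and write $F-e$ for $F\setminus\{e\}$ whether or not $e\in F$. The neighborhood of a vertex set $S$ in $F$ is $\Gamma_F(S)$. A vertex set {\bf misses} an edge if it contains neither endpoint, and {\bf covers} $F$ if it misses no edge of $F$.

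\begin{theorem}[K\H{o}nig, see~\cite{LP}]\label{thm:konig}
A smallest cover of a bipartite graph $F$ has $\mm{F}$ vertices.
\end{theorem}

Order the subsets of $P\cup Q$ once and for all: smaller sets come first; among sets of equal size, those with more vertices in $P$ come first; remaining ties are broken arbitrarily. This order is used only in the analysis.

\begin{definition}
The {\bf first cover} $\Phi(F)$ is the earliest set that covers $F$. A subgraph $H\subseteq F$ is a {\bf witness} for $F$ if $\Phi(H)$ covers $F$.
\end{definition}

\begin{lemma}\label{lem:between}
If $H$ is a witness for $F$ and $H\subseteq F'\subseteq F$, then $\Phi(F')=\Phi(H)$.
\end{lemma}
\begin{proof}
The set $\Phi(H)$ covers $F'$, and no earlier set covers even $H$.
\end{proof}

\section{Our coresets: the alternating forest and the matching skeleton}\label{sec:witnesses}

We show that both coresets are witnesses. The two proofs are independent, and either one suffices for a coreset of size $n-1$.

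\subsection*{The alternating forest}

Take any maximum matching $M$ of $F$ and run the usual search for an augmenting path.
\begin{enumerate}
\item Start with $H=M$, and let $Z$ be the set of unmatched vertices of $P$.
\item While $F$ has an edge $pq$ with $p\in P\cap Z$ and $q\in Q\setminus Z$, add $pq$ to $H$, and add $q$ and its partner in $M$ to $Z$.
\end{enumerate}
The partner exists, since otherwise the alternating path by which the search reached $q$ would augment $M$. We call the final $H$ an {\bf alternating forest} of $F$. Each step attaches a previously isolated edge of $M$ to another component. So $H$ is indeed a forest, and it has at most $\min\{n-1,\,2\mm{F}\}$ edges.

\begin{lemma}\label{lem:forest}
Every alternating forest $H$ of $F$ is a witness for $F$.
\end{lemma}
\begin{proof}
By the stopping rule, $K=(P\setminus Z)\cup(Q\cap Z)$ covers $F$. It contains only matched vertices. It contains exactly one end of each edge of $M$, because the two ends enter $Z$ together or not at all. Hence $|K|=|M|$.

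Let $C=\Phi(H)$. Since $C$ covers $M$ and $|C|\le|K|=|M|$, it too consists of exactly one end of each edge of $M$. In particular $C$ avoids the initial set $Z$. Now follow the search: when $pq$ is added and $p\notin C$, we must have $q\in C$, so the partner of $q$ is not in $C$. By induction,
$$C\cap P\subseteq P\setminus Z\qquad\text{and}\qquad C\supseteq Q\cap Z.$$
As $|C|=|K|$ and our order prefers $P$, the first inclusion is an equality. Thus $C\supseteq K$, and $C$ covers $F$.
\end{proof}

\subsection*{The matching skeleton}

We recall the definition from~\cite{GKK,KMT}; see also~\cite{BHR}. Put $F_1=F$. As long as $F_j$ has a vertex in $P$, let $\alpha_j$ be the minimum of $|\Gamma_{F_j}(S)|/|S|$ over nonempty sets $S$ of such vertices. Let $P_j$ be a largest minimizer and $Q_j=\Gamma_{F_j}(P_j)$, and obtain $F_{j+1}$ from $F_j$ by deleting the {\bf block} $P_j\cup Q_j$. Write $\alpha(p)=\alpha_j$ for $p\in P_j$, and $\alpha(S)=\sum_{p\in S}\alpha(p)$.

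\begin{definition}\label{def:skeleton}
Put nonnegative weights on the edges of $F$ that lie inside blocks, with total weight $\alpha(p)$ at each $p\in P$ and at most $1$ at each $q\in Q$. If the edges of positive weight form a forest, this forest is a {\bf matching skeleton} of $F$.
\end{definition}

\begin{lemma}\label{lem:skeleton}
Every matching skeleton $H$ of $F$ is a witness for $F$.
\end{lemma}
\begin{proof}
In $F_j$, the ratio of the set $P_j\cup P_{j+1}$ is a weighted average of $\alpha_j$ and $\alpha_{j+1}$, so $\alpha_j\le\alpha_{j+1}$ by minimality. Hence $L=\{p\in P:\alpha(p)<1\}$ equals $P_1\cup\dots\cup P_t$ for some $t\ge0$, and $\Gamma_F(L)=Q_1\cup\dots\cup Q_t$ has size $\alpha(L)$. Let $K=(P\setminus L)\cup\Gamma_F(L)$, which covers $F$.

Let $C=\Phi(H)$ and $S=P\setminus C$, so that $C\supseteq\Gamma_H(S)$. The edges at $S$ carry total weight $\alpha(S)$, and each vertex of $Q$ receives at most $1$, so $|\Gamma_H(S)|\ge\alpha(S)$. Therefore
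$$\sum_{p\in P}\min\{1,\alpha(p)\}\;=\;|K|\;\ge\;|C|\;\ge\;\sum_{p\in P\setminus S}1+\sum_{p\in S}\alpha(p).$$
Each $p$ contributes at least as much on the right as on the left, and strictly more if $p\in L\setminus S$. So $|C|=|K|$ and $L\subseteq S$. As our order prefers $P$, this forces $S=L$. Finally, $|\Gamma_H(L)|\ge\alpha(L)=|\Gamma_F(L)|$ gives $\Gamma_H(L)=\Gamma_F(L)$. Thus $C\supseteq K$, and $C$ covers $F$.
\end{proof}

\begin{remark}
For completeness, here is the standard reason that skeletons exist. In block $j$, take $|Q_j|$ copies of each vertex of $P_j$ and $|P_j|$ copies of each vertex of $Q_j$. The two sides now have equal size, and minimality of $\alpha_j$ gives Hall's condition, so there is a perfect matching. Give each original edge weight $1/|P_j|$ for every time it is used. While the support has a cycle, alternately raise and lower the weights along it until one of them reaches zero.
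\end{remark}

\section{Main Result}\label{sec:main}

By Lemmas~\ref{lem:forest} and~\ref{lem:skeleton}, Theorem~\ref{thm:intro} is a special case of the following statement.

\begin{theorem}\label{thm:main}
Let $G_1,\dots,G_k$ be a random $k$-partition of a bipartite graph $G$. Let $H_i$ be any witness for $G_i$, and put $\Gt=H_1\cup\dots\cup H_k$. Then
$$\EX{\mm{\Gt}}\ge\frac{k}{2k-1}\cdot\mm{G}.$$
\end{theorem}

\begin{lemma}[Main lemma]\label{lem:main}
For every edge $e$ of $G$ and every $i$,
$$\Pr{\Phi(G_i)\text{ misses }e}\le(k-1)\cdot\Pr{e\in H_i}.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a maximum matching $M^*$ of $G$. The set $\Phi(G_i)$ misses all but at most $|\Phi(G_i)|$ edges of $M^*$. By Lemma~\ref{lem:between} and Theorem~\ref{thm:konig},
$$|\Phi(G_i)|=|\Phi(H_i)|=\mm{H_i}\le\mm{\Gt}.$$
Summing Lemma~\ref{lem:main} over $e\in M^*$ therefore gives
$$\mm{G}-\EX{\mm{\Gt}}\le(k-1)\cdot\EX{|M^*\cap H_i|}.$$
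The sets $M^*\cap H_i$ are disjoint and together form a matching in $\Gt$. Averaging over $i$, we get
$$\mm{G}-\EX{\mm{\Gt}}\le\frac{k-1}{k}\cdot\EX{\mm{\Gt}},$$
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $U$ be the event that $\Phi(G_i-e)$ misses $e$. It depends only on the placement of the other edges, so it is independent of the event $e\in G_i$.

If $\Phi(G_i)$ misses $e$, then $e\notin G_i$, so $G_i-e=G_i$ and $U$ holds. Hence
$$\Pr{\Phi(G_i)\text{ misses }e}\le\frac{k-1}{k}\cdot\Pr{U}.$$
If $e\in G_i\setminus H_i$, then $H_i\subseteq G_i-e\subseteq G_i$. By Lemma~\ref{lem:between}, $\Phi(G_i-e)=\Phi(H_i)$, and this set covers $G_i$, so $U$ fails. In other words, $U$ and $e\in G_i$ together force $e\in H_i$. Hence
$$\frac1k\cdot\Pr{U}\le\Pr{e\in H_i}.$$
Combining the two inequalities proves the lemma.
\end{proof}

\begin{remark}
The event $U$ does not refer to the witnesses, so an adversary who sees the whole partition may choose them. As in~\cite{KMT}, only the edges of $M^*$ need to be placed at random. The placement of the others may be fixed arbitrarily in advance, since Lemma~\ref{lem:main} is applied only to $e\in M^*$.
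\end{remark}

\section{Limitations of the alternating forest coreset}\label{sec:limitations}

This section is not needed for Theorem~\ref{thm:intro}. It shows that the constant in Theorem~\ref{thm:main} is best possible, using the kind of example that~\cite{ABBMS} gave for the maximum matching coreset.

\begin{theorem}
For every fixed $k\ge2$ there are bipartite graphs $G$ with $n\to\infty$, and choices of alternating forests $H_i$, for which $\EX{\mm{\Gt}}\le\big(\frac{k}{2k-1}+o(1)\big)\cdot\mm{G}$.
\end{theorem}
\begin{proof}
Let $P=A\cup A'$ and $Q=B\cup B'$, where $|A'|=|B|=r$ and $|A|=|B'|=\lfloor(1-1/k)r-2r^{2/3}\rfloor$. Join $A'$ to $B$ and $A$ to $B'$ by perfect matchings, and add all edges between $A$ and $B$. Then $\mm{G}=(2-1/k-o(1))r$.

By Chebyshev's inequality, with probability $1-o(1)$ the share $G_i$ has at most $r/k+r^{2/3}$ edges between $A'$ and $B$. Take all of them, and then match the vertices of $A$ greedily into $B$, revealing the edges of one vertex at a time. At least $r^{2/3}$ vertices of $B$ are free at every step, so the probability that some step fails is at most $r(1-1/k)^{r^{2/3}}=o(1)$.

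The resulting matching saturates every vertex of $P$ that is not isolated in $G_i$. It is therefore maximum, and the search adds no edge to it, so we may take it as $H_i$. With probability $1-o(1)$ this works for all $k$ players. In that case $B$ covers $\Gt$, and $\mm{\Gt}\le r$. Since $\mm{\Gt}\le2r$ always holds, the claim follows.
\end{proof}

This example concerns alternating forests only. For matching skeletons with $k\to\infty$, we leave open the gap between $1/2$ and the upper bound of $2/3$ proved in~\cite{KMT}.

\end{document}
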